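\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tJ}{\widetilde{\mathcal{J}}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\hor}{\mathrm{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\udl}[1]{\underline{#1}}
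\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title{Fully localised solitary water waves on Beltrami flows\\ for every positive surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study steady waves on a Beltrami flow of depth $h$, whose vorticity is a constant multiple $\alpha$ of its velocity. If the surface tension is positive and $|\alpha|h<\pi$, then linear waves have a positive least speed. We prove that at every speed slightly below it the exact equations have a fully localised solitary wave, that is a nontrivial solution of finite energy which decays in every horizontal direction. For $\alpha\neq0$ such waves were previously known only when $|\alpha|h<\pi/2$ and the surface tension is sufficiently strong. The waves are found as critical points of a reduced form of the variational functional of Groves and Horn. For weak surface tension the proof rests on an inequality which shows that suitably oriented wave packets are focusing for every admissible $\alpha$. No nondegeneracy hypothesis is made, and the irrotational problem with Bond number $\frac13$ is included.
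\end{abstract}

\section{Introduction}

\subsection{The main results}

A \emph{fully localised solitary wave} is a steady water wave which returns to the undisturbed state in every horizontal direction. We look for such waves on a perfect fluid whose velocity $\uu$ is a \emph{Beltrami field}, so that $\curl\uu=\alpha\uu$ for a constant $\alpha$. Choose units in which the density, the undisturbed depth and the acceleration due to gravity are equal to one, and let $\xx=(x,y)$ and $z$ be the horizontal and vertical coordinates. In a frame moving with the wave the fluid occupies $D_\eta=\{-1<z<\eta(\xx)\}$, and the equations are
\begin{align}
&\Div\uu=0,\qquad\curl\uu=\alpha\uu &&\text{in }D_\eta,\label{P1}\\
&u_3=0&&\text{at }z=-1,\label{P2}\\
&\uu\cdot\NN=0&&\text{at }z=\eta,\label{P3}\\
&\tfrac12|\uu|^2+\eta-\beta\,\nabla\cdot\frac{\nabla\eta}{(1+|\nabla\eta|^2)^{1/2}}=\tfrac12c^2&&\text{at }z=\eta.\label{P4}
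\end{align}
Here $\nabla=(\partial_x,\partial_y)$, $\NN=(-\nabla\eta,1)$, the Bond number $\beta$ measures the surface tension, and $c>0$ is the speed of the wave relative to the undisturbed flow. Up to a rotation about the vertical axis that flow is
\[
\eta=0,\qquad \uu=c\,\uu^\star,\qquad \uu^\star=(\cos\alpha z,-\sin\alpha z,0).
\]
We write $\uu=c(\uu^\star+\vv)$ and require $\eta$ and $\vv$ to vanish as $|\xx|\to\infty$.

Linear waves with wave vector $\kk=|\kk|(\cos\vartheta,\sin\vartheta)$ correspond to the zeros of
\begin{equation}\label{m}
m(\kk)=1+\beta|\kk|^2-c^2\ell(\kk),\qquad
\ell(\kk)=\st(|\kk|^2)\cos^2\vartheta+\alpha\sin\vartheta\cos\vartheta,
\end{equation}
where $\st(s)=\sqrt{s-\alpha^2}\coth\sqrt{s-\alpha^2}$ is a real meromorphic function of $s$. If $\beta=0$, or if $|\alpha|>\pi$ (so that $\st$ has a positive pole), then $m$ has zeros for every $c>0$. Suppose instead that $\beta>0$ and $|\alpha|<\pi$. The maximum of $\ell$ on the circle $|\kk|^2=s$ is
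\[
\Lambda(s)=\tfrac12\Big(\st(s)+\sqrt{\st(s)^2+\alpha^2}\Big)>0,
\]
and there are no linear waves when $c$ is less than the \emph{critical speed} $c_\star>0$ given by
\begin{equation}\label{cstar}
c_\star^2=\min_{s\geq0}\frac{1+\beta s}{\Lambda(s)}.
\end{equation}
We denote the function $m$ with $c=c_\star$ by $m_\star$, and write $H^\infty=\bigcap_nH^n$.

\begin{theorem}\label{main}
Let $\beta>0$ and $|\alpha|<\pi$. There exist $\mu_0,C>0$ with the following property. For every $\mu\in(0,\mu_0)$, equations \eqref{P1}--\eqref{P4} with $c^2=(1-\mu)c_\star^2$ have a solution $\eta$, $\uu=c(\uu^\star+\vv)$ with
\[
0\neq\eta\in H^\infty(\R^2),\qquad\vv\in H^\infty(D_\eta)^3.
\]
The function $\eta$ is real analytic, and
\begin{equation}\label{bounds}
\|\eta\|_{W^{1,\infty}}+\|\vv\|_{L^\infty}\leq C\mu^{3/8},\qquad
\|m_\star(D)\eta\|_{L^2}\leq C\mu^{3/8}\|\eta\|_{L^2}.
\end{equation}
\end{theorem}

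Apart from the borderline case $|\alpha|=\pi$, the theorem thus applies to every Beltrami flow which has a range of speeds free of linear waves. The waves have small amplitude; we make no claim about their uniqueness or stability.

The second estimate in \eqref{bounds} shows that $\hat\eta$ concentrates where $m_\star$ is small. There are two regimes, separated by
\[
\beta_\star=\sup_{s>0}\frac{\Lambda(s)-\Lambda(0)}{s\Lambda(0)},
\]
which equals $\frac13$ when $\alpha=0$. For $\beta\geq\beta_\star$ (\emph{strong surface tension}) the minimum in \eqref{cstar} is attained at $s=0$. For $\beta<\beta_\star$ (\emph{weak surface tension}) it is attained only at positive $s$. The waves are then packets whose wave vector makes the angle $\arctan(\alpha/2\Lambda(s))$ with the surface current. This is the regime found in practice: for water one metre deep, $\beta\approx7\times10^{-6}$.

In the irrotational case $\alpha=0$, fully localised waves were constructed for $\beta>\frac13$ by Groves \& Sun \cite{GS} and Buffoni \emph{et al.} \cite{BGSW} (see also Gui \emph{et al.} \cite{Gui}). Buffoni, Groves \& Wahl\'en treated $0<\beta<\frac13$ \cite{BGW18} and deep water \cite{BGW22}. The value $\beta=\frac13$ lies outside these results, and Lokharu \& Nilsson \cite{LN} have shown that there are no such waves for $\beta=0$.

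For $\alpha\neq0$, variational principles were given by Lokharu \& Wahl\'en \cite{LW} and Groves \& Horn \cite{GH}; the latter paper poses the problem of localised waves in terms of surface variables. Doubly periodic waves were obtained by Lokharu, Seth \& Wahl\'en \cite{LSW} and Groves \emph{et al.} \cite{GNPW}, and continued globally by Hilder, To \& Wahl\'en \cite{HTW}. The closest result to ours is due to Groves \& Wahl\'en \cite{GW}. They assume that $|\alpha|<\frac\pi2$ and that $\beta$ is sufficiently large, and obtain fully localised waves by perturbing nondegenerate lump solutions of the KP-I equation.

Our waves are critical points of the functional
\begin{align}
\cJ(\eta)&=\int_{\R^2}\Big(\tfrac12\eta^2+\beta\big((1+|\nabla\eta|^2)^{1/2}-1\big)\Big)-c^2\cK(\eta),\label{J}\\
\cK(\eta)&=\tfrac12\int_{\R^2}\bS(\eta)\cdot M(\eta)\bS(\eta)+\tfrac12\int_{\R^2}\Big(\eta-\frac{\sin\alpha\eta}{\alpha}\Big),\label{K}
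\end{align}
where $\bS(\eta)=\int_0^\eta(\cos\alpha z,-\sin\alpha z)\,\dd z$ and the last integral in \eqref{K} is absent if $\alpha=0$. The nonlocal operator $M(\eta)$, which is taken from \cite{GNPW,GW}, is studied in Section \ref{sec:M}. Formally, $\cJ$ arises by eliminating the surface potential from the functional in \cite{GH}; we verify the variational principle directly in Section \ref{sec:VP}.

Two difficulties have to be overcome. The first is that no single model equation describes all parameter values: the minimum in \eqref{cstar} may be degenerate, or may be attained more than once. We therefore use no model equation. In Section \ref{sec:red} we show that the minimum is at most of fourth order, and this weak information suffices for the mountain-pass argument in Section \ref{sec:crit}.

The second is that for weak surface tension the quartic part of the reduced functional must take negative values. It contains a mean-flow term whose coefficient is unbounded below as $|\alpha|\to\pi$. We find that this term disappears for packets which are elongated along the surface current, and we prove in Appendix \ref{app} that what remains has the correct sign for all $|\alpha|<\pi$ and all wavelengths.

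The variational reduction, and the use of the $L^1$-norm of $\hat\eta$ to measure amplitude, follow \cite{GS,BGW18}. The compactness argument is a simple form of that of Lions \cite{Lions}. Elongated test functions have been used for other direction-dependent nonlinearities, for instance by Antonelli \& Sparber \cite{AS}.

\subsection{Notation, vector identities and power series}

The horizontal part of $\FF=(F_1,F_2,F_3)$ is $\FF_\hor=(F_1,F_2)$. An underscore denotes evaluation at $z=\eta$, and $\FF_\parallel=\udl\FF_\hor+\udl F_3\nabla\eta$. We write $(f_1,f_2)^\perp=(-f_2,f_1)$, $\ii=(1,0)$ and $\langle\kk\rangle=(1+|\kk|^2)^{1/2}$. Integrals without a stated domain are taken over $\R^2$, and $\langle\cdot\,,\cdot\rangle$ is the $L^2(\R^2)$ inner product. The Fourier transform is normalised by $f(\xx)=\int\hat f(\kk)e^{i\kk\cdot\xx}\,\dd\kk$, and $D=-i\nabla$. Constants may depend upon $\alpha$ and $\beta$, but not upon $\mu$.

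The chain rule gives the identities
\begin{align}
\udl{\curl\FF}\cdot\NN&=-\nabla\cdot\FF_\parallel^\perp,&
(\udl\FF\times\udl{\mathbf G})\cdot\NN&=\FF_\parallel^\perp\cdot\mathbf G_\parallel,\label{id1}\\
(\partial_z\FF)_\parallel&=\nabla\udl F_3-(\udl{\curl\FF})_\hor^\perp,&
\udl{\partial_z\FF}\cdot\NN&=\udl{\Div\FF}-\nabla\cdot\udl\FF_\hor.\label{id2}
\end{align}

We call a formal series $F(u)=\sum_{n\geq1}F_n(u)$ \emph{admissible} if
\[
\widehat{F_n(u)}(\kk)=\int_{\kk_1+\dots+\kk_n=\kk}a_n(\kk_1,\dots,\kk_n)\,\hat u(\kk_1)\cdots\hat u(\kk_n),
\]
where the \emph{symbols} $a_n$ are measurable and $\sup|a_n|\leq C^n$ for some $C$. The definition extends in the obvious way to functions with values in a Banach space, the symbols then being multilinear maps.

\begin{proposition}\label{series}\
\begin{itemize}
\item[(i)] An admissible series satisfies
\[
\|e^{|\kk|}\widehat{F_n(u)}\|_{L^q}\leq C^n\|e^{|\kk|}\hat u\|_{L^1}^{n-1}\|e^{|\kk|}\hat u\|_{L^q},\qquad q=1,2.
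\]
It therefore defines an analytic map from $\{u:e^{|\kk|}\hat u\in L^1\cap L^2,\ \|e^{|\kk|}\hat u\|_{L^1}<1/C\}$ into the space of functions with $e^{|\kk|}\hat u\in L^1\cap L^2$.
\item[(ii)] Admissibility is preserved by sums, products, compositions and bounded Fourier multipliers.
\item[(iii)] Suppose that $F(u,w)$ is admissible and that its linear part does not involve $w$. Then the equation $w=F(u,w)$ has an admissible solution $w(u)$, whose constant depends only upon that of $F$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is Young's inequality. Associate with an admissible series the scalar majorant $\sum_n(\sup|a_n|)X^n$. Each operation in (ii) yields a series which is majorised by the result of the same operation on the majorants. In (iii) the symbols of $w$ are determined recursively. They are majorised by the solution of the corresponding scalar equation, which is analytic by the implicit-function theorem.
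\end{proof}

We work with surface profiles in the set
\[
U=\{\eta\in\mathcal X:\|e^{|\kk|}\langle\kk\rangle\hat\eta\|_{L^1}<r_0\},\qquad
\mathcal X=\{\eta\text{ real}:e^{|\kk|}\langle\kk\rangle\hat\eta\in L^1\cap L^2\},
\]
where $r_0>0$ is small. Elements of $\mathcal X$ are real analytic and belong to $H^\infty(\R^2)$. Note that $U$ places no restriction upon the size of $\|\eta\|_{L^2}$.

\section{A nonlocal operator}\label{sec:M}

For a given vector field $\qq\colon\R^2\to\R^2$ consider the boundary-value problem
\begin{equation}\label{BVP}
\Div\vv=0,\quad\curl\vv=\alpha\vv\quad\text{in }D_\eta,\qquad v_3|_{z=-1}=0,\qquad\udl\vv\cdot\NN=\nabla\cdot\qq.
\end{equation}
Since $-\udl\uu^\star\cdot\NN=\nabla\cdot\bS(\eta)$, equations \eqref{P1}--\eqref{P3} state that $\vv$ solves \eqref{BVP} with $\qq=\bS(\eta)$. Let $\Pi(\xx,z)=(\xx,z+(1+z)\eta(\xx))$, which maps $D_0$ onto $D_\eta$.

\begin{lemma}\label{wellposed}
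Let $r_0$ be sufficiently small. For $\eta\in U$ and $\qq\in H^\infty(\R^2)^2$ the problem \eqref{BVP} has a unique solution $\vv\in H^\infty(D_\eta)^3$, and $\vv\circ\Pi$ depends smoothly upon $(\eta,\qq)$ in every Sobolev norm. If $\qq=\bS(\eta)$, then $\vv\circ\Pi$ is an admissible series in $\langle D\rangle\eta$ with values in $C[-1,0]^3$.
\end{lemma}

\begin{proof}
Put $\VV=(\mathrm D\Pi)^{\mathrm T}\,\vv\circ\Pi$ and $\VV+\EE=(\det\mathrm D\Pi)(\mathrm D\Pi)^{-1}\,\vv\circ\Pi$. Then $\EE=B(\eta)\VV$, where the matrix $B(\eta)$ is defined by
\[
\EE_\hor=\eta\VV_\hor-(1+z)V_3\nabla\eta,\qquad
E_3=\frac{(1+z)^2|\nabla\eta|^2-\eta}{1+\eta}V_3-(1+z)\nabla\eta\cdot\VV_\hor.
\]
Its entries are admissible series in $\langle D\rangle\eta$. The problem \eqref{BVP} becomes
\begin{equation}\label{flat}
\curl\VV=\alpha(\VV+\EE),\quad\Div(\VV+\EE)=0,\quad(V_3+E_3)|_{z=-1}=0,\quad(V_3+E_3)|_{z=0}=\nabla\cdot\qq.
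\end{equation}

Regard $\EE$ as given and take Fourier transforms. Write $\kk=\kappa\ee$ with $|\ee|=1$, and denote the components of $\hat\EE$ in the directions $\ee$, $\ee^\perp$ and the vertical by $\hat E_\ee$, $\hat E_\perp$, $\hat E_3$. Setting $\hat V_3+\hat E_3=i\kappa\psi$, one finds that for $\kappa\neq0$ the system \eqref{flat} is equivalent to
\begin{gather}
\hat\VV_\hor=-(\psi'+\hat E_\ee)\ee+\alpha\psi\,\ee^\perp,\qquad\hat V_3=i\kappa\psi-\hat E_3,\label{Vpsi}\\
-(\psi'+\hat E_\ee)'+(\kappa^2-\alpha^2)\psi=\alpha\hat E_\perp-i\kappa\hat E_3,\qquad\psi(-1)=0,\quad\psi(0)=\ee\cdot\hat\qq.\nonumber
\end{gather}
Put $\nu^2=\kappa^2-\alpha^2\geq-\alpha^2>-\pi^2$. The solution is
\[
\psi(z)=\frac{\sinh\nu(z+1)}{\sinh\nu}\,\ee\cdot\hat\qq+\int_{-1}^0\big(g\,(\alpha\hat E_\perp-i\kappa\hat E_3)-g_\zeta\hat E_\ee\big)\,\dd\zeta,
\]
where
\[
g(z,\zeta)=\frac{\sinh(\nu(1+\min(z,\zeta)))\,\sinh(-\nu\max(z,\zeta))}{\nu\sinh\nu}.
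\]
The function $\psi'+\hat E_\ee$ is obtained by differentiating under the integral sign, because the jump in $g_\zeta$ contributes $-\hat E_\ee$ to $\psi'$. Since
$|\partial_z^i\partial_\zeta^jg|\lesssim\langle\kappa\rangle^{i+j-1}e^{-\kappa|z-\zeta|}$ for $z\neq\zeta$ and $i,j\leq1$, we obtain $\hat\VV=G(\kk)(\hat\EE,\hat\qq)$ for a linear operator $G(\kk)$ with
\begin{equation}\label{Gest}
\|G(\kk)(\hat\EE,\hat\qq)\|_{C[-1,0]}\lesssim\|\hat\EE\|_{C[-1,0]}+\langle\kk\rangle|\hat\qq|.
\end{equation}

It remains to solve $\VV=G(D)(B(\eta)\VV,\qq)$. For $n\geq1$ use the norm $\|(n+|\kk|)^n\hat\VV\|_{L^2(\R^2;C[-1,0])}$. Because $(n+|\kk+\kk'|)^n\leq(n+|\kk|)^ne^{|\kk'|}$, multiplication by $B(\eta)$ has norm $O(r_0)$ uniformly in $n$. A Neumann series gives existence, uniqueness and smooth dependence in each of these norms. The quantities $\VV_\hor$ and $V_3+E_3$ determine $\VV$ pointwise, and \eqref{flat} expresses their $z$-derivatives in terms of $\VV$ and its horizontal derivatives. The same conclusions therefore hold in $H^n(D_0)$ for every $n$.

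Finally, $\langle D\rangle\bS(\eta)$ is admissible in $\langle D\rangle\eta$ because $\langle\kk_1+\dots+\kk_n\rangle\leq n\prod_j\langle\kk_j\rangle$. The last assertion follows from \eqref{Gest} and Proposition \ref{series}.
\end{proof}

We define
\[
M(\eta)\qq=-\vv_\parallel,
\]
where $\vv$ solves \eqref{BVP}. By \eqref{Vpsi}, the operator $M_0=M(0)$ is the Fourier multiplier $\hat\qq\mapsto(\ee\cdot\hat\qq)(\st\,\ee-\alpha\ee^\perp)$. Its symmetric part is given by $L\qq=M_0\qq+\frac12\alpha\qq^\perp$ and has the symbol
\[
L(\kk)=\st(|\kk|^2)\,\ee\otimes\ee-\tfrac12\alpha(\ee\otimes\ee^\perp+\ee^\perp\otimes\ee).
\]
The larger eigenvalue of $L(\kk)$ is $\Lambda(|\kk|^2)$, and $\ii\cdot L(\kk)\ii=\ell(\kk)$. Consequently
\begin{equation}\label{eigen}
L(\kk)\ii=\Lambda(|\kk|^2)\,\ii\qquad\text{whenever }\ell(\kk)=\Lambda(|\kk|^2).
\end{equation}

The first part of the next lemma is the counterpart of the self-adjointness result in \cite[Lemma 3.1]{GH}. The second extends the usual shape-derivative formula for the Dirichlet--Neumann operator (see Lannes \cite{Lannes}).

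\begin{lemma}\label{Mprops}
Let $\eta\in U$, $\dot\eta\in\mathcal X$, $\qq\in H^\infty(\R^2)^2$, and let $\vv$ solve \eqref{BVP}. The formal adjoint and the derivative of $M$ are given by
\begin{align}
M(\eta)^*\qq&=M(\eta)\qq+\alpha\qq^\perp,\label{adj}\\
\dd M[\eta](\dot\eta)\qq&=M(\eta)^*(\dot\eta\,\udl\vv_\hor)-\nabla(\dot\eta\,\udl v_3).\label{shape}
\end{align}
\end{lemma}

\begin{proof}
Let $\tilde\vv$ solve \eqref{BVP} with data $\tilde\qq$. We use the fact that $\int\mathbf f^\perp\cdot\mathbf g=0$ for curl-free fields $\mathbf f,\mathbf g\in L^2(\R^2)^2$. The traces of $\vv_\hor$ and $\tilde\vv_\hor$ at $z=-1$ are curl free, and $\Div(\vv\times\tilde\vv)=0$. The divergence theorem and \eqref{id1} therefore give $\int\vv_\parallel^\perp\cdot\tilde\vv_\parallel=0$. By \eqref{id1} the fields $\vv_\parallel-\alpha\qq^\perp$ and $\tilde\vv_\parallel-\alpha\tilde\qq^\perp$ are also curl free, so that
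\[
0=\int(\vv_\parallel^\perp+\alpha\qq)\cdot(\tilde\vv_\parallel-\alpha\tilde\qq^\perp)
=\alpha\big(\langle M\qq,\tilde\qq\rangle-\langle\qq,M\tilde\qq\rangle+\alpha\langle\qq^\perp,\tilde\qq\rangle\big).
\]
This proves \eqref{adj} for $\alpha\neq0$. The case $\alpha=0$ follows because the Neumann series in Lemma \ref{wellposed} depends continuously upon $\alpha$.

Let $\dot\vv$ be the derivative of $\vv$ in the direction $\dot\eta$, taken at fixed points of the fluid and with $\qq$ fixed. By Lemma \ref{wellposed} it belongs to $H^\infty(D_\eta)^3$, and it satisfies the first three equations in \eqref{BVP}. Differentiating the fourth and using \eqref{id2}, we find that
\[
\udl{\dot\vv}\cdot\NN=\udl\vv_\hor\cdot\nabla\dot\eta-\dot\eta\,\udl{\partial_z\vv}\cdot\NN=\nabla\cdot(\dot\eta\,\udl\vv_\hor).
\]
Hence $\dot\vv_\parallel=-M(\eta)(\dot\eta\,\udl\vv_\hor)$. Again by \eqref{id2}, the derivative of $\vv_\parallel$ is
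\[
\dot\vv_\parallel+\dot\eta(\partial_z\vv)_\parallel+\udl v_3\nabla\dot\eta
=-M(\eta)(\dot\eta\,\udl\vv_\hor)-\alpha\dot\eta\,\udl\vv_\hor^\perp+\nabla(\dot\eta\,\udl v_3).
\]
Together with \eqref{adj} this is \eqref{shape}.
\end{proof}

Pairing \eqref{shape} with $\qq$ gives
\begin{align}
\langle\qq,\dd M[\eta](\dot\eta)\qq\rangle
&=\int\dot\eta\,\big(\udl v_3^2-|\udl\vv_\hor|^2-2\udl v_3\,\udl\vv_\hor\cdot\nabla\eta\big)\label{form1}\\
&=\int\dot\eta\,\Big(\frac{(\nabla\cdot\qq+\vv_\parallel\cdot\nabla\eta)^2}{1+|\nabla\eta|^2}-|\vv_\parallel|^2\Big).\label{form2}
\end{align}

\section{The variational principle}\label{sec:VP}

\begin{theorem}\label{VP}
The functional $\cJ$ is smooth on $U$, and its $L^2$-gradient is
\begin{equation}\label{grad}
\cJ'(\eta)=\eta-\beta\,\nabla\cdot\frac{\nabla\eta}{(1+|\nabla\eta|^2)^{1/2}}+c^2\big(\tfrac12|\udl\vv|^2+\udl\vv\cdot\udl\uu^\star\big),
\end{equation}
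where $\vv$ solves \eqref{BVP} with $\qq=\bS(\eta)$. Every critical point of $\cJ$ thus yields a solution of \eqref{P1}--\eqref{P4}.
\end{theorem}

\begin{proof}
Smoothness follows from Lemma \ref{wellposed}. Since $\bS'(\eta)=\udl\uu^\star_\hor$, equations \eqref{adj} and \eqref{form1} give
\[
\cK'(\eta)=-\udl\uu^\star_\hor\cdot\vv_\parallel+\tfrac12\alpha\,\udl\uu^\star_\hor\cdot\bS(\eta)^\perp
+\tfrac12\udl v_3^2-\tfrac12|\udl\vv_\hor|^2-\udl v_3\,\udl\vv_\hor\cdot\nabla\eta+\tfrac12(1-\cos\alpha\eta).
\]
The second and last terms cancel, because
$\alpha\,\udl\uu^\star_\hor\cdot\bS(\eta)^\perp=\alpha\int_0^\eta\sin\alpha(z-\eta)\,\dd z=\cos\alpha\eta-1$.
The kinematic condition $\udl v_3=(\udl\uu^\star_\hor+\udl\vv_\hor)\cdot\nabla\eta$ reduces the others to $-\frac12|\udl\vv|^2-\udl\vv\cdot\udl\uu^\star$. Finally, $|\uu^\star|=1$, so that \eqref{P4} is the equation $\cJ'(\eta)=0$.
\end{proof}

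We denote the part of $\cK$ which is homogeneous of degree $n$ in $\eta$ by $\cK_n$, and use the same notation for other functionals.

\begin{lemma}\label{Taylor}
Let $\pp=(p_1,p_2)=L(\eta\,\ii)$. Then $\cK_2(\eta)=\frac12\langle\eta,\ell(D)\eta\rangle$ and
\begin{align}
\cK_3(\eta)&=\tfrac12\int\eta\,(\eta_x^2-|\pp|^2)-\frac{\alpha^2}{24}\int\eta^3,\label{K3}\\
\cK_4(\eta)&=\tfrac12\langle\eta\pp,L(\eta\pp)\rangle+\tfrac12\int\eta^2\pp\cdot\nabla\eta_x+\frac{\alpha^2}{12}\int\eta^3p_1-\frac\alpha4\int\eta^2\eta_x\eta_y.\label{K4}
\end{align}
\end{lemma}

\begin{proof}
Write $M(\eta)=M_0+M_1+M_2+\cdots$, where $M_j$ has degree $j$ in $\eta$. For a given $\qq$ put $\ww=M_0\qq$ and $n=\nabla\cdot\qq$. Formula \eqref{shape} at $\eta=0$ gives
\[
M_1\qq=-M_0^*(\eta\ww)-\nabla(\eta n),\qquad
\langle\tilde\qq,M_1\qq\rangle=\int\eta\,(n\,\nabla\cdot\tilde\qq-\ww\cdot M_0\tilde\qq).
\]
The terms of degree two in \eqref{form2} with $\dot\eta=\eta$ then give
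\[
\langle\qq,M_2\qq\rangle=-\int\eta\,(n\,\ww\cdot\nabla\eta+\ww\cdot M_1\qq)
=\langle\eta\ww,L(\eta\ww)\rangle+\int\eta^2\ww\cdot\nabla n.
\]

The first three terms of $\bS(\eta)$ are $\bS_1=\eta\,\ii$, $\bS_2=-\frac12\alpha\eta^2\ii^\perp$ and $\bS_3=-\frac16\alpha^2\eta^3\ii$. Taking $\qq=\bS_1$, we have $n=\eta_x$ and $\ww=\pp-\frac12\alpha\eta\,\ii^\perp$. Furthermore $\nabla\cdot\bS_2=-\alpha\eta\eta_y$ and $M_0\bS_2=L\bS_2-\frac14\alpha^2\eta^2\ii$. The formula for $\cK_2$ is clear, and
\[
\cK_3=\tfrac12\int\eta(\eta_x^2-|\ww|^2)+\langle\bS_2,\pp\rangle+\frac{\alpha^2}{12}\int\eta^3,
\]
which is \eqref{K3}. Next,
\[
\cK_4=\tfrac12\langle\bS_1,M_2\bS_1\rangle+\langle\bS_2,M_1\bS_1\rangle+\tfrac12\langle\bS_2,L\bS_2\rangle+\langle\bS_3,\pp\rangle.
\]
The terms in which $L$ acts upon $\eta\ww$ or $\bS_2$ form the square $\frac12\langle\eta\ww-\bS_2,L(\eta\ww-\bS_2)\rangle$, and $\eta\ww-\bS_2=\eta\pp$. The remaining terms are
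\[
\tfrac12\int\eta^2\pp\cdot\nabla\eta_x-\frac\alpha4\int\eta^3\eta_{xy}-\alpha\int\eta^2\eta_x\eta_y+\Big(\frac14-\frac16\Big)\alpha^2\int\eta^3p_1.
\]
An integration by parts in the second of them yields \eqref{K4}.
\end{proof}

It follows from \eqref{grad} and Lemmata \ref{wellposed} and \ref{Taylor} that
\begin{equation}\label{N}
\cJ'(\eta)=m(D)\eta+\mathcal N(\eta),
\end{equation}
where $\langle D\rangle^{-1}\mathcal N(\eta)$ is an admissible series in $\langle D\rangle\eta$ without linear term. Its constant is uniform in $c\leq c_\star$.

\section{Reduction}\label{sec:red}

From now on $c^2=(1-\mu)c_\star^2$ with $0<\mu<\frac12$, so that
\begin{equation}\label{mmu}
m=(1-\mu)m_\star+\mu(1+\beta|\kk|^2).
\end{equation}

\subsection{The dispersion relation}

The partial-fraction expansion
\begin{equation}\label{pf}
\st(s)=1+2\sum_{n\geq1}\Big(1-\frac{n^2\pi^2}{s+b_n}\Big),\qquad b_n=n^2\pi^2-\alpha^2>0,
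\end{equation}
shows that $\st$ is strictly increasing and strictly concave on $(\alpha^2-\pi^2,\infty)$. In particular $\Lambda$ is strictly increasing. Put $\lambda=\Lambda-\st\geq0$, so that $\alpha^2=4\Lambda\lambda$. Diagonalising the quadratic form $\ell$ in $(\cos\vartheta,\sin\vartheta)$, we find with $s=|\kk|^2$ that
\begin{equation}\label{mstar}
m_\star(\kk)=f(s)+c_\star^2(\Lambda+\lambda)\sin^2(\vartheta-\vartheta_s),
\end{equation}
where
\[
f(s)=1+\beta s-c_\star^2\Lambda(s)\geq0,\qquad\vartheta_s=\arctan\frac{\alpha}{2\Lambda(s)}.
\]
The function $f$ has at least one zero, it grows like $\beta s$, and $f(0)=0$ exactly when $\beta\geq\beta_\star$.

\begin{lemma}\label{disp}\
\begin{itemize}
\item[(i)] The function $f$ has at most four zeros in $[0,\infty)$, counted with multiplicity. The set $\{m_\star\leq\tau\}$ has measure $O(\tau^{3/4})$ for $0<\tau\leq1$.
\item[(ii)] If $\beta<\beta_\star$, then $m_\star$ is bounded away from zero near the origin and has finitely many zeros. No three of these zeros (distinct or not) have sum $\mathbf 0$.
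\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $w(s)=(1+\beta s)/c_\star^2$. On $[0,\infty)$ the function
\[
P=w(w+\lambda)(w-\Lambda)=w^3-\tfrac14\alpha^2w-w^2\st
\]
has the same zeros as $f$, with the same multiplicities. Since $w$ is affine, \eqref{pf} gives
\[
P^{(4)}(s)=48\sum_{n\geq1}\frac{n^2\pi^2\,w(-b_n)^2}{(s+b_n)^5}>0,
\]
and the first assertion follows from Rolle's theorem. Hence $\{f\leq\tau\}$ has length $O(\tau^{1/4})$. By \eqref{mstar}, for each $s$ the angles with $m_\star\leq\tau$ form a set of measure $O(\tau^{1/2})$. The second assertion follows because $\dd\kk=\frac12\,\dd s\,\dd\vartheta$.

(ii) Now $f(0)>0$, so that every zero of $f$ is at least double and there are at most two of them. Each gives a pair $\pm\kk$ of zeros of $m_\star$. If $\alpha=0$, then $f$ is strictly convex and there is only one pair. If $\alpha\neq0$, then $\vartheta_s$ is strictly monotone, so that two different pairs are linearly independent. In either case a sum of three zeros cannot vanish.
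\end{proof}

\subsection{The reduced functional}

Fix a small $\delta\in(0,1)$ and let $\chi$ be the indicator function of the bounded symmetric set $\Omega=\{m_\star<\delta\}$. If $\beta<\beta_\star$, we use Lemma \ref{disp}(ii) to choose $\delta$ so that no three points of $\overline\Omega$ have sum $\mathbf0$. Let $H$ be the Hilbert space of real functions in $L^2(\R^2)$ whose Fourier transforms vanish outside $\Omega$, with the norm
\[
\|\eta\|_\mu^2=\langle\eta,m(D)\eta\rangle.
\]
For each fixed $\mu$ this norm is equivalent to the $L^2$-norm. By \eqref{mmu} and Lemma \ref{disp}(i),
\[
\int_\Omega m^{-j}\,\dd\kk\lesssim\int_\Omega(m_\star+\mu)^{-j}\,\dd\kk\lesssim\mu^{3/4-j},\qquad j=1,2.
\]
H\"older's inequality therefore gives
\begin{equation}\label{emb}
\|\hat\eta\|_{L^1}\lesssim\mu^{-1/8}\|\eta\|_\mu,\qquad\|\hat\eta\|_{L^{4/3}}^4\lesssim\mu^{-5/4}\|\eta\|_\mu^4,\qquad\eta\in H.
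\end{equation}

Write $\eta=\eta_1+\eta_2$ with $\eta_1=\chi(D)\eta$. According to \eqref{N}, the equation $(1-\chi(D))\cJ'(\eta)=0$ is
\[
\eta_2=-\frac{1-\chi(D)}{m(D)}\,\mathcal N(\eta_1+\eta_2).
\]
Outside $\Omega$ we have $m\gtrsim\langle\kk\rangle^2$. By Proposition \ref{series} this equation has a solution $\eta_2(\eta_1)$ such that $\langle D\rangle\eta_2$ is an admissible series in $\eta_1$ without linear term, uniformly in $\mu$. There is thus an $r_1>0$, independent of $\mu$, such that $\eta_1+\eta_2(\eta_1)\in U$ whenever $\eta_1\in H$ and $\|\hat\eta_1\|_{L^1}<r_1$. On this set we define
\[
\tJ(\eta_1)=\cJ(\eta_1+\eta_2(\eta_1)).
\]

\begin{lemma}\label{reduced}
Every critical point $\eta_1$ of $\tJ$ yields a critical point $\eta_1+\eta_2(\eta_1)$ of $\cJ$. Furthermore
\[
\tJ(\eta_1)=\tfrac12\|\eta_1\|_\mu^2+\sum_{n\geq3}\tJ_n(\eta_1),
\]
where $\tJ_n$ is an $n$-linear form with symbol bounded by $C^n$. In particular
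\begin{equation}\label{Jn}
|\tJ_n(\eta_1)|\leq C^n\|\hat\eta_1\|_{L^1}^{n-4}\|\hat\eta_1\|_{L^{4/3}}^4,\qquad n\geq4.
\end{equation}
The cubic and quartic terms are $\tJ_3=-c^2\cK_3$ and
\begin{equation}\label{J4}
\tJ_4(\eta_1)=\cJ_4(\eta_1)+\min_{\chi(D)\xi=0}\big(\cJ_2(\xi)+\dd\cJ_3[\eta_1](\xi)\big),
\end{equation}
where $\xi$ ranges over real functions in $H^1(\R^2)$. If $\beta<\beta_\star$, then $\tJ_3=0$.
\end{lemma}

\begin{proof}
Since $(1-\chi(D))\cJ'$ vanishes at $\eta_1+\eta_2(\eta_1)$, the gradient of $\tJ$ is
\[
\chi(D)\cJ'(\eta_1+\eta_2(\eta_1))=m(D)\eta_1+\chi(D)\mathcal N(\eta_1+\eta_2(\eta_1)).
\]
This proves the first assertion. The last term is an admissible series, and $n\tJ_n(\eta_1)$ is the inner product of $\eta_1$ with its term of degree $n-1$. This gives the bound on the symbols, and \eqref{Jn} follows from Young's inequality.

The functions $\eta_1$ and $\eta_2$ have disjoint spectra, and the quadratic part of $\eta_2(\eta_1)$ is the minimiser in \eqref{J4}. Expanding $\cJ(\eta_1+\eta_2(\eta_1))$ therefore gives the formulae for $\tJ_3$ and $\tJ_4$. The last assertion follows from the choice of $\delta$.
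\end{proof}

\subsection{The leading nonlinear term}

Let $p=3$ if $\beta\geq\beta_\star$ and $p=4$ if $\beta<\beta_\star$. We write
\[
\tJ(\eta)=\tfrac12\|\eta\|_\mu^2-\mathcal Q(\eta)+\mathcal R(\eta),\qquad\mathcal Q=-\tJ_p,\qquad\mathcal R=\sum_{n>p}\tJ_n.
\]
The form $\mathcal Q$ is bounded on the unit sphere of $H$. The next two lemmata give lower bounds for its supremum there.

\begin{lemma}\label{strong}
If $\beta\geq\beta_\star$, then $\sup_{\|\eta\|_\mu=1}\mathcal Q(\eta)\gtrsim\mu^{-3/4}$ for all small $\mu$.
\end{lemma}

\begin{proof}
Let $\ee_0=(\cos\vartheta_0,\sin\vartheta_0)$, where $\vartheta_0$ is the value of $\vartheta_s$ at $s=0$. Choose a real function $\zeta$ with $\hat\zeta\in C_0^\infty(\{K_1\neq0\})$ and $\int\zeta^3<0$, and put
\[
\eta(\xx)=\zeta(\mu^{1/2}\ee_0\cdot\xx,\ \mu\,\ee_0^\perp\cdot\xx).
\]
On the support of $\hat\eta$ we have $s=O(\mu)$ and $\sin(\vartheta-\vartheta_s)=O(\mu^{1/2})$. Since $f(0)=0$, it follows from \eqref{mmu} and \eqref{mstar} that $m=O(\mu)$ there. Hence $\eta\in H$ and $\|\eta\|_\mu^2\lesssim\mu^{-1/2}$.

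By \eqref{eigen} we also have $L(\kk)\ii=\Lambda(0)\ii+O(\mu^{1/2})$ on this support. Formula \eqref{K3} therefore shows that
\[
\lim_{\mu\to0}\mu^{3/2}\mathcal Q(\eta)=-c_\star^2\Big(\frac{\Lambda(0)^2}{2}+\frac{\alpha^2}{24}\Big)\int\zeta^3>0,
\]
and so $\mathcal Q(\eta)/\|\eta\|_\mu^3\gtrsim\mu^{-3/4}$.
\end{proof}

\begin{lemma}\label{weak}
If $\beta<\beta_\star$, then $\sup_{\|\eta\|_\mu=1}\mathcal Q(\eta)\gtrsim\mu^{-1}$ for all small $\mu$.
\end{lemma}

\begin{proof}
Let $\kk_0=\kappa(a,b)$ be a zero of $m_\star$, where $\kappa>0$ and $a^2+b^2=1$. Evaluate $\Lambda$ and $\lambda$ at $s=\kappa^2$, and put $\st_2=\st(4\kappa^2)$ and $\ell_2=\ell(2\kk_0)$. Since $b/a=\alpha/2\Lambda$ and $m_\star(\kk_0)=0$,
\begin{equation}\label{rel}
\begin{gathered}
a^2=\frac{\Lambda}{\Lambda+\lambda},\qquad\alpha ab=2\lambda a^2,\qquad\ell_2=a^2(\st_2+2\lambda),\\
m_\star(2\kk_0)=c_\star^2(\Lambda-\ell_2)+3\beta\kappa^2.
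\end{gathered}
\end{equation}
Let $A\neq0$ be a real function with $\hat A\in C_0^\infty(\R^2)$. With $\theta=\kk_0\cdot\xx$ put
\[
\eta=A(\mu^{1/2}\xx)\cos\theta,\qquad\xi=-\tfrac14\kappa\,A(\mu^{1/2}\xx)^2\cos2\theta.
\]
For small $\mu$ we have $\eta\in H$, and $\chi(D)\xi=0$ because $2\kk_0\notin\overline\Omega$. Moreover $\|\eta\|_\mu\lesssim1$, because $m_\star$ vanishes to second order at $\pm\kk_0$.

We estimate $\tJ_4(\eta)$ by inserting $\xi$ into \eqref{J4}. To leading order a multiplier acts upon the $n$th harmonic, $n\neq0$, through its value at $n\kk_0$. In particular $\pp$ may be replaced by $\Lambda\eta\,\ii$, by \eqref{eigen}, and the products of trigonometric functions may be replaced by their means. Low frequencies enter only through the first term in \eqref{K4}, in which $\eta\pp$ is to leading order $\frac12\Lambda A^2(1+\cos2\theta)\ii$. They contribute the \emph{mean-flow term}
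\[
I_0=\langle A^2,\ell_0(D)A^2\rangle,\qquad\ell_0(\mathbf K)=\lim_{r\downarrow0}\ell(r\mathbf K)=\frac{\st(0)K_1^2+\alpha K_1K_2}{|\mathbf K|^2}.
\]
Writing $I=\int A^4$, we obtain from Lemma \ref{Taylor} and \eqref{rel} the following limits as $\mu\to0$:
\begin{align*}
\mu\,\cK_4(\eta)&\to\tfrac18\Lambda^2I_0+\big(\tfrac1{16}\Lambda^2\ell_2-\tfrac3{16}\Lambda\kappa^2a^2+\tfrac1{32}\alpha^2\Lambda-\tfrac1{32}\alpha\kappa^2ab\big)I,\\
\mu\,\dd\cK_3[\eta](\xi)&\to-\tfrac14\kappa\big(\tfrac38\kappa^2a^2-\tfrac18\Lambda^2-\tfrac14\Lambda\ell_2-\tfrac1{32}\alpha^2\big)I,\\
\mu\,\cJ_2(\xi)&\to\tfrac1{64}\kappa^2\big(c_\star^2(\Lambda-\ell_2)+3\beta\kappa^2\big)I,\\
\mu\int|\nabla\eta|^4&\to\tfrac38\kappa^4I.
\end{align*}
Now $\cJ_3=-c^2\cK_3$ and $\cJ_4=-\frac18\beta\int|\nabla\eta|^4-c^2\cK_4$. The terms containing $\beta$ cancel (the amplitude of $\xi$ was chosen for this purpose), and we find that
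\begin{equation}\label{limQ}
\liminf_{\mu\to0}\mu\,\mathcal Q(\eta)\geq c_\star^2\Big(\frac{a^2\Phi}{64}\,I+\frac{\Lambda^2}{8}\,I_0\Big),
\end{equation}
where
\[
a^2\Phi=(2\Lambda+\kappa)^2\ell_2+2\alpha^2\Lambda+\kappa(2\Lambda^2+\tfrac12\alpha^2)-\kappa^2(\Lambda+12\Lambda a^2+2\alpha ab)-6\kappa^3a^2.
\]
Using \eqref{rel} and $\alpha^2=4\Lambda\lambda$, this becomes
\begin{equation}\label{Phi}
\Phi=(2\Lambda+\kappa)^2\st_2+16\Lambda^2\lambda+8\Lambda\lambda^2+2\kappa(\Lambda^2+6\Lambda\lambda+\lambda^2)-\kappa^2(13\Lambda+3\lambda)-6\kappa^3.
\end{equation}
Proposition \ref{ineq} states that $\Phi>0$.

It remains to deal with $I_0$. Take $A(X,Y)=A_0(\varepsilon X,Y)$ for a fixed function $A_0$. Then $\varepsilon I=\int A_0^4$, while
\[
\varepsilon I_0=4\pi^2\int\ell_0(\varepsilon K_1,K_2)\,|\widehat{A_0^2}(\mathbf K)|^2\,\dd\mathbf K\to0\qquad\text{as }\varepsilon\to0
\]
by dominated convergence. The right-hand side of \eqref{limQ} is therefore positive for some fixed $\varepsilon>0$.
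\end{proof}

\section{Existence of a critical point}\label{sec:crit}

The bounds in Lemma \ref{reduced} are stated in Fourier space. The following proposition shows that they nevertheless imply the locality needed for a compactness argument. Here $\mu$ is fixed, and we note that point evaluations are uniformly bounded functionals on $H$.

\begin{proposition}\label{compact}
Let $n\geq3$ and
\[
T(u_1,\dots,u_n)=\int_{\kk_1+\dots+\kk_n=\mathbf0}a\,\hat u_1(\kk_1)\cdots\hat u_n(\kk_n),
\]
where $a$ is bounded and measurable. Let $\{\eta_j\}$ be a bounded sequence in $H$.
\begin{itemize}
\item[(i)] If $\|\eta_j\|_{L^\infty}\to0$, then $T(\eta_j,\dots,\eta_j)\to0$.
\item[(ii)] If $\eta_j\rightharpoonup\eta$, then $T(\eta_j,\dots,\eta_j,\phi)\to T(\eta,\dots,\eta,\phi)$ for every $\phi\in H$.
\end{itemize}
\end{proposition}

\begin{proof}
Regard $a$ as a function of $(\kk_1,\dots,\kk_{n-1})$; we may suppose that it vanishes outside $\Omega^{n-1}$. Apply H\"older's inequality, followed by Young's inequality for the functions $|\hat u_i|^{4/3}$. Since $\Omega$ is bounded, we obtain
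\[
|T(u_1,\dots,u_n)|\lesssim\|a\|_{L^4}\prod_{i\leq3}\|\hat u_i\|_{L^2}\prod_{i>3}\|\hat u_i\|_{L^{4/3}}\lesssim\|a\|_{L^4}\prod_i\|u_i\|_{L^2}.
\]
By density it suffices to treat $a\in C_0^\infty$. In that case
\[
T(u_1,\dots,u_n)=\iint K(\mathbf y_1,\dots,\mathbf y_{n-1})\,u_1(\xx-\mathbf y_1)\cdots u_{n-1}(\xx-\mathbf y_{n-1})\,u_n(\xx)\,\dd\xx\,\dd\mathbf y
\]
for a Schwartz function $K$. Hence $|T(u,\dots,u)|\lesssim\|u\|_{L^\infty}^{n-2}\|u\|_{L^2}^2$, which gives (i).

In (ii) the sequence converges pointwise and is bounded in $L^2\cap L^\infty$. For each $\mathbf y$ the product of its $n-1$ translates therefore converges weakly in $L^2$, and the result follows by dominated convergence in $\mathbf y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\varrho>0$ by $\sup_{\|\eta\|_\mu=\varrho}\mathcal Q(\eta)=\varrho^2/p$. Lemmata \ref{strong} and \ref{weak} show that
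\[
\varrho\lesssim\mu^{3/4}\quad\text{if }p=3,\qquad\varrho\lesssim\mu^{1/2}\quad\text{if }p=4.
\]
On the ball $\|\eta\|_\mu\leq3\varrho$ in $H$ it follows from \eqref{emb} that
\begin{equation}\label{small}
\|\hat\eta\|_{L^1}\lesssim\mu^{3/8}.
\end{equation}
For small $\mu$ the series for $\tJ$ and $\dd\tJ$ therefore converge uniformly on this ball. By \eqref{emb} and \eqref{Jn},
\begin{equation}\label{R}
|\mathcal R(\eta)|+|\dd\mathcal R[\eta](\eta)|\lesssim(\mu^{-1/8}\varrho)^{p-3}\mu^{-5/4}\varrho^2\,\|\eta\|_\mu^2\lesssim\mu^{1/8}\|\eta\|_\mu^2.
\end{equation}

We first construct a Palais--Smale sequence. Let $\varphi$ be a smooth function which equals $1$ on $[0,2]$ and $0$ on $[\frac52,\infty)$, and define $\mathcal I\in C^1(H)$ by
\[
\mathcal I(\eta)=\tfrac12\|\eta\|_\mu^2-\mathcal Q(\eta)+\varphi(\|\eta\|_\mu/\varrho)\,\mathcal R(\eta).
\]
By \eqref{R}, $\mathcal I$ has a positive infimum on every sufficiently small sphere about the origin. Choose $\eta_0$ with $\|\eta_0\|_\mu=\varrho$ and $\mathcal Q(\eta_0)\geq3\varrho^2/4p$. Then $\mathcal I(t\eta_0)\to-\infty$ as $t\to\infty$, and for small $\mu$
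\[
\max_{t\geq0}\mathcal I(t\eta_0)\leq\Big(\frac{16}9\Big(\frac12-\frac1p\Big)+O(\mu^{1/8})\Big)\varrho^2\leq2\Big(\frac12-\frac1p\Big)\varrho^2.
\]
The mountain-pass theorem without the Palais--Smale condition (Ambrosetti \& Rabinowitz \cite{AR}; see Willem \cite[Theorem 1.15]{Willem}) provides a sequence $\{\eta_j\}$ in $H$ with
\[
\mathcal I(\eta_j)\to d,\qquad\dd\mathcal I[\eta_j]\to0,\qquad0<d\leq2\Big(\frac12-\frac1p\Big)\varrho^2.
\]
According to \eqref{R},
\[
\mathcal I(\eta)-\frac1p\,\dd\mathcal I[\eta](\eta)=\Big(\frac12-\frac1p+O(\mu^{1/8})\Big)\|\eta\|_\mu^2
\]
for all $\eta\in H$. Hence $\{\eta_j\}$ is bounded, and $\limsup\|\eta_j\|_\mu<2\varrho$ if $\mu$ is small. We fix such a value of $\mu$. For large $j$ the functionals $\mathcal I$ and $\tJ$ coincide near $\eta_j$.

Next we pass to the limit. We have
\[
d=\lim_{j\to\infty}\Big(\tJ(\eta_j)-\tfrac12\dd\tJ[\eta_j](\eta_j)\Big)=\lim_{j\to\infty}\sum_{n\geq3}\Big(1-\frac n2\Big)\tJ_n(\eta_j).
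\]
Since $d>0$ and the series converges uniformly, Proposition \ref{compact}(i) shows that $\|\eta_j\|_{L^\infty}$ does not tend to zero. Both $\tJ$ and the norm are invariant under translations. After translating and passing to a subsequence, we may therefore suppose that $|\eta_j(\mathbf0)|$ is bounded away from zero and that $\{\eta_j\}$ converges weakly in $H$ to a limit $\eta_\infty$. Then $\eta_\infty(\mathbf0)\neq0$ and $\|\eta_\infty\|_\mu\leq2\varrho$. Applying Proposition \ref{compact}(ii) to each term in the series for $\dd\tJ$, we conclude that $\dd\tJ[\eta_\infty]=0$.

By Lemma \ref{reduced} and Theorem \ref{VP}, the function $\eta=\eta_\infty+\eta_2(\eta_\infty)\in U$ and the corresponding field $\vv$ from Lemma \ref{wellposed} solve \eqref{P1}--\eqref{P4}. They have the stated regularity, and $\eta\neq0$ because $\chi(D)\eta=\eta_\infty$.

The first estimate in \eqref{bounds} follows from \eqref{small} and Proposition \ref{series}(i). The same proposition gives
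\[
\|\eta\|_{H^2}\lesssim\|\eta_\infty\|_{L^2},\qquad
\|m(D)\eta\|_{L^2}=\|\mathcal N(\eta)\|_{L^2}\lesssim\mu^{3/8}\|\eta_\infty\|_{L^2}.
\]
Since $\|\eta_\infty\|_{L^2}\leq\|\eta\|_{L^2}$, the second estimate follows from \eqref{mmu}.
\end{proof}

\appendix
\section{The focusing inequality}\label{app}

\begin{proposition}\label{ineq}
Let $|\alpha|<\pi$ and $\kappa>0$. The quantity $\Phi$ defined by \eqref{Phi}, with $\Lambda=\Lambda(\kappa^2)$, $\lambda=\lambda(\kappa^2)$ and $\st_2=\st(4\kappa^2)$, is positive.
\end{proposition}

\begin{proof}
We use four facts.
\begin{itemize}
\item[(a)] $\st_2\geq\Lambda-\lambda$, since $\st$ is increasing.
\item[(b)] If $\kappa^2>\Lambda\lambda=\frac14\alpha^2$, then $\st_2\geq2(\kappa^2-\Lambda\lambda)^{1/2}$, since $\coth\geq1$ on $(0,\infty)$.
\item[(c)] $\kappa\leq\Lambda+\lambda$. Indeed, with $\nu^2=\kappa^2-\alpha^2$ we have
\[
(\Lambda+\lambda)^2=\st(\kappa^2)^2+\alpha^2=\kappa^2+\frac{\nu^2}{\sinh^2\nu},
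\]
and the last term is positive for both real and imaginary $\nu$.
\item[(d)] If $\lambda\geq\frac34\Lambda$, then $\kappa^2\leq\frac72\Lambda\lambda$. Indeed, in this case $\alpha^2\geq3\Lambda^2$, so that
\[
\st(\kappa^2)=\Lambda-\lambda\leq\frac\Lambda4<\frac{\pi}{4\sqrt3}<\frac12.
\]
The concave function $\st$ equals $0$ at $\alpha^2-\frac14\pi^2$ and $1$ at $\alpha^2$, so it is at least $\frac12$ at $\alpha^2-\frac18\pi^2$. Hence $\kappa^2<\alpha^2-\frac18\pi^2<\frac78\alpha^2$.
\end{itemize}
These statements and \eqref{Phi} are homogeneous in $(\kappa,\Lambda,\lambda,\st_2)$, so we may suppose that $\Lambda=1$.

If $\kappa^2\leq\lambda$, then (a) gives
\begin{align*}
\Phi&\geq4+12\lambda+8\lambda^2+\kappa(6+8\lambda+2\lambda^2)-\kappa^2(12+4\lambda)-6\kappa^3\\
&\geq4+4\lambda^2+\kappa(6+2\lambda+2\lambda^2)>0.
\end{align*}

If $\kappa^2>\lambda$, then (b) gives $\Phi\geq\Psi(\kappa)$, where $\rho=(\kappa^2-\lambda)^{1/2}$ and
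\[
\Psi(\kappa)=2\rho(\kappa+2)^2+16\lambda+8\lambda^2+2\kappa(1+6\lambda+\lambda^2)-\kappa^2(13+3\lambda)-6\kappa^3.
\]
For fixed $\lambda$ this function is concave on $[\sqrt\lambda,\infty)$. To see this put $q=\kappa/\rho\geq1$ and note that
\[
\rho''\leq0,\qquad(\kappa\rho)''=3q-q^3\leq2,\qquad(\kappa^2\rho)''=\kappa\Big(\frac2q+5q-q^3\Big)\leq6\kappa,
\]
whence $\Psi''\leq-10-24\kappa$. At the left endpoint
\[
\Psi(\sqrt\lambda)=3\lambda+5\lambda^2+\sqrt\lambda\,(2+6\lambda+2\lambda^2)\geq0.
\]
It therefore suffices to show that $\Psi$ is positive at the upper bound for $\kappa$ supplied by (c) or (d).

Suppose that $\lambda\leq\frac34$. At $\kappa=1+\lambda$ we have $2\rho=2(1+\lambda+\lambda^2)^{1/2}\geq2+\lambda+\frac12\lambda^2$, and so
\begin{align*}
\Psi(1+\lambda)&=2\rho(3+\lambda)^2-17-17\lambda-15\lambda^2-7\lambda^3\\
&\geq1+\lambda\big(4-\tfrac52\lambda-3\lambda^2\big)\geq1.
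\end{align*}

Suppose finally that $\lambda=r^2\geq\frac34$ with $r>0$. At $\kappa=\sqrt{7/2}\,r$ we have $2\rho=\sqrt{10}\,r$, and
\begin{align*}
\frac{\Psi}{r}&=\sqrt{14}\,r^4-\tfrac52r^3-\big(\tfrac92\sqrt{14}-\tfrac72\sqrt{10}\big)r^2-\big(\tfrac{59}2-4\sqrt{35}\big)r+\sqrt{14}+4\sqrt{10}\\
&\geq\tfrac72r^4-\tfrac52r^3-6r^2-6r+16\\
&\geq\tfrac52(r^2-2)^2+1,
\end{align*}
where the last step uses $\frac52r^3\leq r^4+2r^2$ and $6r\leq2r^2+5$.
\end{proof}

\end{document}
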